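\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\dv}[1]{\langle #1\rangle}

\title{On automorphisms of $\B$-free subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the automorphism group of the $\B$-free subshift is abelian for every $\B\subset\N$. For taut $\B$ we solve the automorphism problem completely. We list all automorphisms in arithmetic terms and compute the group: it is the direct sum of a free abelian group and of finite cyclic groups of pairwise coprime orders. Conversely, every countable group of this form with positive rank is the automorphism group of a $\B$-free Toeplitz subshift. In particular, a $\B$-free subshift can have infinitely many independent automorphisms of infinite order.
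\end{abstract}

\section{Introduction}

\textbf{Subshifts} We write $x[n]$ for the $n$th term of $x\in\{0,1\}^\Z$, $x[n,m]$ for its block between the positions $n$ and $m$, $\sigma$ for the left shift and $\preccurlyeq$ for the coordinatewise order. For $S\subset\N$ put $\cM_S=\bigcup_{b\in S}b\Z$ and $\cF_S=\Z\setminus\cM_S$. Throughout, $\emptyset\ne\B\subset\N\setminus\{1\}$ is \emph{primitive}: no element of $\B$ divides another one. Let $\eta$ be the characteristic function of $\cF_\B$. Its orbit closure $X_\eta$ is the \emph{$\B$-free subshift}. For finite $\B$ it is a single periodic orbit.

The set $\B$ is \emph{taut} if removing any one of its elements decreases the logarithmic density of $\cM_\B$. This is the usual non-degeneracy assumption of the theory. It holds whenever $\sum_{b\in\B}1/b<\infty$, and each $\B$ has the same Mirsky measure as a unique taut set, see \cite{DKKL}.

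For a prime $p$ let $v_p$ be the $p$-adic valuation and $e_p=\sup_{b\in\B}v_p(b)$. Thus $L:=\lcm(\B)=\prod_pp^{e_p}$ is a supernatural number. The odometer of $\B$ is the compact ring
\[
H=\prod_p\Z_p/p^{e_p}\Z_p\qquad(\text{with }p^\infty\Z_p=0).
\]
We regard integers as elements of $H$; they form a dense subset. The \emph{window} is the closed set $W=H\setminus\bigcup_{b\in\B}bH$, and the coding map $\varphi\colon H\to\{0,1\}^\Z$ is given by $\varphi(h)[n]=\mathbf 1_W(h+n)$. Then $\varphi(n)=\sigma^n\eta$ for $n\in\Z$. See \cite{KKL} for this point of view.

\medskip
\textbf{Automorphism group} By $Aut(X)$ we denote the group of homeomorphisms of a subshift $X$ commuting with $\sigma$. Each of them is a block code of some finite radius \cite{Hed}, so the group is countable. It is \emph{trivial} if it is generated by $\sigma$. Following Dymek, Haque and Kasjan \cite{DHK}, we call it \emph{huge} if it contains a copy of $Aut(\{0,1\}^\Z)$.

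Three subshifts are attached to $\B$: the subshift $X_\eta$, its hereditary closure, and the $\B$-admissible subshift. It is proved in \cite{DHK} that the automorphism group of the third one, and for taut $\B$ also that of the second one, is either trivial or huge. Our subject is $X_\eta$ itself, where the answer is different. The first result, proved in Section~\ref{sec:abelian}, needs no assumption on $\B$.

\begin{theorem}\label{thm:abelian}
For every $F\in Aut(X_\eta)$ there is exactly one $y_F\in H$ such that $(y_F,F\eta)$ belongs to the closure of $\{(n,\sigma^n\eta):n\in\Z\}$ in $H\times X_\eta$. The map $F\mapsto y_F$ is an injective group homomorphism.
\end{theorem}

\begin{corollary}
For every $\B$ the group $Aut(X_\eta)$ is abelian and residually finite, and its finite subgroups are cyclic. In particular, it is never huge.
\end{corollary}

For taut $\B$ we determine the image of this homomorphism. Given a finite, possibly empty, set $S\subset\B$ and $b\in\B\setminus S$, let $\lambda_S(b)$ be the least period of the set $b\Z\setminus\cM_S$. Lemma~\ref{lem:lambda} gives a formula for it.

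\begin{definition}\label{def:label}
An \emph{$S$-labelling} of $y\in H$ is a bounded function $i\colon\B\setminus S\to\Z$ such that for all $b,b'\in\B\setminus S$:
\begin{enumerate}
\item[(L1)] if $\lcm(b,b')\notin\cM_S$, then $i(b)=i(b')$;
\item[(L2)] $y\equiv i(b)\pmod{\lambda_S(b)}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $\B$ be infinite and taut. For $y\in H$ the following are equivalent.
\begin{enumerate}
\item[(a)] $y=y_F$ for some $F\in Aut(X_\eta)$.
\item[(b)] Some $F\in Aut(X_\eta)$ satisfies $F\varphi(h)=\varphi(h+y)$ for all $h\in H$.
\item[(c)] $y$ has an $S$-labelling for some finite $S\subset\B$.
\end{enumerate}
\end{theorem}

The proof, in Section~\ref{sec:taut}, also produces the block codes, see formula \eqref{eq:code}. An automorphism reads a phase modulo a fixed integer. On each residue class it then either writes a constant or applies a power of the shift.

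The isomorphism type of the group is governed by two invariants of $\B$. Call $\C\subset\B$ \emph{detachable} if there are a finite $S\subset\B$ and a constant $K$ such that
\[
\lcm(b,b')\in\cM_S\quad\text{and}\quad\gcd(b,b')\le K\qquad\text{for all }b\in\C,\ b'\in\B\setminus\C.
\]
Let $\kappa(\B)\in\N\cup\{\aleph_0\}$ be the supremum of the number of parts in a finite partition of $\B$ into infinite detachable sets. Next, for finite $S\subset\B$ put
\[
\Lambda_S=\lcm\{\lambda_S(b):b\in\B\setminus S\}.
\]
Let $a_p(\B)=e_p-\min_Sv_p(\Lambda_S)$ if $e_p<\infty$, and $a_p(\B)=0$ if $e_p=\infty$. We write $\Z^{(\kappa)}$ for the free abelian group of rank $\kappa$. In Sections~\ref{sec:structure} and~\ref{sec:real} we prove:

\begin{theorem}\label{thm:structure}
If $\B$ is infinite and taut, then
\[
Aut(X_\eta)\cong\Z^{(\kappa(\B))}\oplus\bigoplus_p\Z/p^{a_p(\B)}\Z.
\]
\end{theorem}

\begin{theorem}\label{thm:real}
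Let $\kappa\in\N\cup\{\aleph_0\}$, and let an integer $\alpha_p\ge0$ be given for every prime $p$. There is an infinite taut set $\B$ such that $\eta$ is a Toeplitz sequence, $\kappa(\B)=\kappa$, and $a_p(\B)=\alpha_p$ for all $p$.
\end{theorem}

\begin{corollary}
A group is the automorphism group of the $\B$-free subshift of some infinite taut $\B$ if and only if it is the direct sum of a nonzero countable free abelian group and a family of finite cyclic groups of pairwise coprime orders.
\end{corollary}

Earlier results concern the two extreme classes of $\B$-free subshifts. In the proximal class, Mentzen \cite{Me} showed that $Aut(X_\eta)$ is trivial when $\B$ is infinite, pairwise coprime and $\sum 1/b<\infty$. Keller \cite{KeMEGF} and Keller, Lema\'nczyk, Richard and Sell \cite{KLRS} extended this to taut sets with an infinite pairwise coprime subset, and \cite{KLRS} covers all hereditary $X_\eta$. In the minimal class, triviality was proved in \cite{Dy} for $\B=\{2^kc_k:k\in\N\}$ with pairwise coprime odd $c_k>1$. The work closest to ours is that of Dymek, Kasjan and Keller \cite{DKK}. They gave sufficient conditions for triviality for regular Toeplitz subshifts. They also constructed $\B$-free examples with automorphisms of arbitrarily large finite order, answering Question~11 of \cite{FKL}.

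Theorems~\ref{thm:main} and~\ref{thm:structure} cover all infinite taut sets. These include irregular Toeplitz subshifts and the subshifts that are neither minimal nor proximal. We know of no earlier $\B$-free subshift with an automorphism of infinite order modulo $\sigma$; a simple one is given in Example~\ref{ex:rank2}.

Several of our tools come from earlier work. The graph $\Gamma$ of Section~\ref{sec:abelian} was studied by Keller and Richard \cite{KR}. The element $y_F$ is classical in the Toeplitz case, see \cite{DKK}. Deducing $F=\mathrm{id}$ from $Fx\preccurlyeq x$ and $F^{-1}x\preccurlyeq x$ is an argument from \cite{Me,KLRS,DHK}. Lemma~\ref{lem:hered} is a local form of Keller's generalized heredity \cite{KeHer}. Lemmas~\ref{lem:holes} and~\ref{lem:phase} are variants of the descriptions of the interior of $W$ and of the maximal equicontinuous factor in \cite{KKL}. We prove all of these in the form we need. The main new step is to change a single prime coordinate of $h\in H$ and to locate the symbol of $F\varphi(h)$ that reacts.

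Tautness enters only through the following result of Keller \cite[Theorem~4]{KeTaut}:
\begin{equation}\label{eq:Keller}
\text{if $\B$ is taut, then $\varphi(h)\in X_\eta$ for every $h\in H$.}
\end{equation}
So Theorems~\ref{thm:main} and~\ref{thm:structure} hold for every infinite $\B$ with $\varphi(H)\subset X_\eta$. For the remaining non-taut sets we prove only Theorem~\ref{thm:abelian}, and we do not know which subgroups of $H$ occur.

\section{The automorphism group of a $\B$-free subshift is abelian}\label{sec:abelian}

For $h=(h_p)_p\in H$ let $v_p(h)\in[0,e_p]$ be the valuation of $h_p$, with $v_p(h)=e_p$ when $h_p=0$. Put $\dv h=\prod_pp^{v_p(h)}$. For a natural or supernatural divisor $d$ of $L$ we have $dH=\{h:d\mid\dv h\}$. If $d\in\N$ divides $L$, then $\dv d=d$ and $dH$ is open and closed. For $S\subset\B$ put $U_S=\bigcup_{b\in S}bH$, so that $W=H\setminus U_\B$.

Two facts will be used without comment. If $h\in W$ and $\dv{h'}$ divides $\dv h$, then $h'\in W$. By primitivity, $h\in W$ whenever $\dv h$ is a proper divisor of an element of $\B$.

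\begin{lemma}\label{lem:inv}
Let $t\in H$ and let $E\subset H$ be open or closed, with $E+t\subset E$. Then $E+tH=E$. In particular, if $h\in E$, $v_p(t)\le v_p(h)$ and $v_p(t)\le k\le e_p$, then $E$ contains a point $h'$ with $v_p(h')=k$ and $h'_q=h_q$ for all $q\ne p$.
\end{lemma}

\begin{proof}
The set $t\N$ is dense in the group $tH$, which settles the case of closed $E$. If $E$ is open, apply this case to $H\setminus E$ and $-t$. Finally, $tH$ contains every element that is supported on the coordinate $p$ and has valuation at least $v_p(t)$ there.
\end{proof}

Let $\Gamma$ be the closure of $\{(n,\sigma^n\eta):n\in\Z\}$ in $H\times X_\eta$, and let $\Gamma_h=\{x:(h,x)\in\Gamma\}$. By compactness, every $x\in X_\eta$ lies in some $\Gamma_h$. Since $W$ is closed,
\begin{equation}\label{eq:usc}
x\in\Gamma_h\ \Longrightarrow\ x\preccurlyeq\varphi(h).
\end{equation}
We say that $F\in Aut(X_\eta)$ \emph{lies over} $y$ if $F\eta\in\Gamma_y$. Every automorphism lies over some point.

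\begin{lemma}\label{lem:over}
\begin{enumerate}
\item[(a)] If $F$ lies over $y$, then $F\Gamma_h\subset\Gamma_{h+y}$ for all $h\in H$. If, moreover, $G$ lies over $z$, then $FG$ lies over $y+z$.
\item[(b)] The identity lies only over $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $n\in\Z$ we have $F\sigma^n\eta\in\sigma^n\Gamma_y=\Gamma_{n+y}$. The first claim follows because $\Gamma$ is closed, and it implies the second one.

(b) Let $\eta\in\Gamma_t$. By (a), $\eta\in\Gamma_{nt}$ for all $n\in\N$, hence $\eta\in\Gamma_s$ for all $s\in tH$. By \eqref{eq:usc}, $\cF_\B+tH\subset W$. If $t\ne0$, there are $p$ and $b\in\B$ with $v_p(t)<v_p(b)$. Then $b/p\in\cF_\B$, but $b/p+tH$ meets $bH$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Suppose that $F$ lies over $y$ and $y'$, and that $F^{-1}$ lies over $z$. By Lemma~\ref{lem:over}, $y+z=y'+z=0$. So $y_F$ is well defined, and $F\mapsto y_F$ is a homomorphism.

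Let $y_F=0$. By Lemma~\ref{lem:over}(a) and \eqref{eq:usc}, $F\sigma^n\eta\preccurlyeq\sigma^n\eta$ for all $n$. Hence $Fx\preccurlyeq x$ for all $x\in X_\eta$. The same holds for $F^{-1}$, so $F$ is the identity.
\end{proof}

\begin{remark}
The argument applies to every weak model set with a closed window. Let $\Z^d$ map densely into a compact metrizable abelian group $H$, and let $W\subset H$ be closed. The points over which the identity lies form a closed subgroup $H_0$, and $\Gamma_t=\Gamma_0$ for $t\in H_0$. The proof above then embeds the automorphism group of the orbit closure of $\varphi(0)$ into $H/H_0$.
\end{remark}

\section{On automorphisms of taut $\B$-free subshifts}\label{sec:taut}

In this section $\B$ is infinite and taut. Let $V$ be the interior of $W$. From the definition of $\Gamma$ we get
\begin{equation}\label{eq:lsc}
x\in\Gamma_h,\ h+n\in V\ \Longrightarrow\ x[n]=1.
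\end{equation}
Let $\D$ be the set of those $d\in\N$ for which, given any $N$, there is $c\in\N$ without prime factors $\le N$ such that $dc\in\B$. We allow $c=1$, so $\B\subset\D$.

\begin{lemma}\label{lem:holes}
Assume that $\dv h\in\N$. Then $h\notin V$ if and only if some $d\in\D$ divides $\dv h$.
\end{lemma}

\begin{proof}
Let $h\notin V$. For each $N$, the points with the same valuations as $h$ at all primes $\le N$ form a neighbourhood of $h$. It meets $bH$ for some $b\in\B$. The part of $b$ composed of the primes $\le N$ divides $\dv h$. One value $d$ of this part occurs for infinitely many $N$, and then $d\in\D$.

Conversely, let $d\mid\dv h$ and $dc\in\B$, where $c$ has no prime factors $\le N$ and $N\ge d$. Replace $h_p$ by $0$ for all $p\mid c$. The new point lies in $dcH$, and it tends to $h$ as $N\to\infty$.
\end{proof}

\begin{lemma}\label{lem:lambda}
Let $S\subset\B$ be finite and $b\in\B\setminus S$. Then $\lambda_S(b)$ is the least common multiple of $b$ and of those elements of $\{\lcm(b,c):c\in S\}$ that are minimal with respect to divisibility. The set $bH\setminus U_S$ is invariant under translation by $t\in H$ if and only if $t\in\lambda_S(b)H$.
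\end{lemma}

\begin{proof}
Let $\lambda$ be the least common multiple in the statement. The set $E=bH\setminus U_S$ is obtained from $bH$ by removing the sets $mH$, where $m$ runs over the minimal elements. So $E$ is invariant under $\lambda H$.

Conversely, let $E+t=E$. As $b\in E$, we have $t\in bH$. Suppose that $v_p(t)<v_p(m)$ for a minimal element $m$. Then $m/p$ is a multiple of $b$, so $m/p\in E$ by minimality. By Lemma~\ref{lem:inv}, $E$ meets $mH$, which is absurd. Hence $t\in\lambda H$. Taking $t\in\Z$ gives $\lambda=\lambda_S(b)$.
\end{proof}

\subsection{Proof of (a)$\Rightarrow$(b) in Theorem~\ref{thm:main}}

We first strengthen \eqref{eq:Keller}.

\begin{lemma}\label{lem:fibre}
For every $h\in H$ we have $\varphi(h)\in\Gamma_h$.
\end{lemma}

\begin{proof}
Fix a finite interval $I\subset\Z$. Let $N$ be so large that $S=\B\cap[1,N]$ satisfies $h+n\in W\cup U_S$ for all $n\in I$. It suffices to find an integer $m$ such that $m\equiv h\pmod b$ for all $b\in S$, and $\varphi(m)$ agrees with $\varphi(h)$ on $I$.

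Put $N'=|I|+N^2$. For $b\in S$ and $0<s<b$, the Chinese Remainder Theorem gives an integer $n_{b,s}$ such that
\[
h+n_{b,s}\equiv s\pmod b\quad\text{and}\quad v_p(h+n_{b,s})=v_p(\gcd(s,b))\ \text{ for all }p\le N'.
\]
Let $A$ consist of all $n_{b,s}$ and of all $n\in I$ with $h+n\in W$. Then $|A|\le N'$. So we can change the coordinates of $h$ at the primes $p>N'$ to get a point $h'$ with $v_p(h'+n)=0$ for all $p>N'$ and $n\in A$. We have $\dv{h'+n_{b,s}}=\gcd(s,b)$, and $\dv{h'+n}$ divides $\dv{h+n}$ for all $n\in A$. Hence $h'+A\subset W$.

By \eqref{eq:Keller} there is an integer $m$ with $m+A\subset\cF_\B$. If $h-m\equiv s\not\equiv0\pmod b$ for some $b\in S$, then $b\mid m+n_{b,s}$, which is impossible. So $m\equiv h$ modulo every $b\in S$. It follows that $\varphi(m)$ has the zeros of $\varphi(h)$ on $I$. It also has the ones, by the choice of $A$.
\end{proof}

\begin{lemma}\label{lem:hered}
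Let $I\subset\Z$ be a finite interval, assume that $\dv{h+n}\in\N$ for all $n\in I$, and let $x\in\Gamma_h$. If $g$ is sufficiently close to $h$ and $\varphi(g)[n]\ge\varphi(h)[n]$ for all $n\in I$, then some $x'\in\Gamma_g$ agrees with $x$ on $I$.
\end{lemma}

\begin{proof}
Let $g$ be so close to $h$ that $\dv{h+n}$ divides $\dv{g+n}$ for all $n\in I$. Put
\[
J=\{n\in I:h+n\in W,\ x[n]=0\}.
\]
By \eqref{eq:lsc} and Lemma~\ref{lem:holes}, for each $n\in J$ some $d_n\in\D$ divides $\dv{h+n}$. Let $N$ exceed $|I|$ and all $\dv{h+n}$, $n\in I$. Choose successively pairwise coprime numbers $c_n$, $n\in J$, without prime factors $\le N$ and with $d_nc_n\in\B$. Define $g^N$ by replacing $g_p$ with $-n$ whenever $p\mid c_n$.

For $n\in J$ we have $g^N+n\in d_nc_nH$, so $\varphi(g^N)[n]=0=x[n]$. For $m\in I\setminus J$ the point $g^N+m$ has valuation $0$ at every changed prime. Therefore
\[
\dv{h+m}\ \big|\ \dv{g^N+m}\ \big|\ \dv{g+m}.
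\]
By the assumption on $g$ this gives $\varphi(g^N)[m]=\varphi(h)[m]$. This value equals $x[m]$, by \eqref{eq:usc} and because $m\notin J$. Now $g^N\to g$, and $\varphi(g^N)\in\Gamma_{g^N}$ by Lemma~\ref{lem:fibre}. Any limit point $x'$ of $\varphi(g^N)$ has the required properties.
\end{proof}

We can now prove the implication. Let $y=y_F$, let $r$ be a radius of $F$, and put $I=[-r,r]$. By Lemmas~\ref{lem:fibre} and~\ref{lem:over}, $F\varphi(h)\in\Gamma_{h+y}$, so $F\varphi(h)\preccurlyeq\varphi(h+y)$. As $F$ commutes with $\sigma$, it remains to show that
\[
h+y\in W\ \Longrightarrow\ F\varphi(h)[0]=1.
\]

Assume that $h+y\in W$. We first modify $h$. Consider the $2r+2$ points $h+y$ and $h+n$, $n\in I$. At each prime beyond a large bound, choose a new coordinate of $h$ that gives all of them valuation $0$. At the finitely many other primes with $e_p=\infty$, perturb $h_p$ so that all their valuations become finite and the finite ones do not change. No valuation increases, so the points that were in $W$ stay in $W$. If the change is small, the points that were in the open set $U_\B$ stay in $U_\B$. Thus neither $\varphi(h)[-r,r]$ nor the assumption is affected, and we may suppose that $\dv{h+n}\in\N$ for $n\in I$.

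Since $F\varphi(h)\in\Gamma_{h+y}$, there are integers $m_k\to h+y$ with $\varphi(m_k)\to F\varphi(h)$. Put $g_k=m_k-y$, so that $g_k\to h$. The points $F^{-1}\varphi(m_k)\in\Gamma_{g_k}$ converge to $\varphi(h)$. By \eqref{eq:usc}, for large $k$ we have $\varphi(g_k)[n]\ge\varphi(h)[n]$ for all $n\in I$.

Apply Lemma~\ref{lem:hered} to $x=F^{-1}\varphi(h+y)\in\Gamma_h$. For large $k$ we get $x_k\in\Gamma_{g_k}$ that agrees with $x$ on $I$. As $Fx_k\in\Gamma_{m_k}$,
\[
1=Fx[0]=Fx_k[0]\le\varphi(m_k)[0].
\]
Letting $k\to\infty$ gives $F\varphi(h)[0]=1$.\qed

\subsection{Proof of (b)$\Rightarrow$(c) in Theorem~\ref{thm:main}}

Let $F$ and $y$ be as in (b). Let $r\ge1$ be a common radius of $F$ and $F^{-1}$, and put $R=4r+1$. Define
\[
m_p=\begin{cases}0&\text{if }p>R,\\ e_p&\text{if }p\le R,\ e_p<\infty,\\ R&\text{if }p\le R,\ e_p=\infty,\end{cases}
\qquad M=\prod_pp^{m_p},\qquad S=\{b\in\B:b\mid M\}.
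\]
Call a prime $p$ \emph{free} if $m_p<e_p$. For $b\in\B\setminus S$, the set $P(b)=\{p:v_p(b)>m_p\}$ is nonempty and consists of free primes.

\begin{lemma}\label{lem:prime}
For every free prime $p$ there is an integer $i_p$ with $|i_p|\le r$ and $y_p=i_p$ in $\Z_p/p^{e_p}\Z_p$.
\end{lemma}

\begin{proof}
Let $b\in\B$ with $k=v_p(b)\ge1$, and let $0<u<p$. Put $h=b-y$. Let $h'$ differ from $h$ only at $p$, where $(h'+y)_p=up^{k-1}$. Then $h+y\notin W$, while $\dv{h'+y}=b/p$, so $h'+y\in W$. By (b), the blocks $\varphi(h)[-r,r]$ and $\varphi(h')[-r,r]$ are different. Hence
\begin{equation}\label{eq:differ}
v_p(h+i)\ne v_p(h'+i)\quad\text{for some }|i|\le r.
\end{equation}
The $p$-coordinates of these two points are $b+(i-y_p)$ and $up^{k-1}+(i-y_p)$. So \eqref{eq:differ} forces $v_p(y-i)\ge k-1$. If $e_p=\infty$, we let $k\to\infty$, and the claim follows.

Otherwise $p>R$, and we take $k=e_p$. Suppose that $v_p(y-i)<k$ for all $|i|\le r$. Since $p-1>2r+1$, we can choose $u$ so that $up^{k-1}+i-y_p\not\equiv0\pmod{p^k}$ for all these $i$. Then both valuations in \eqref{eq:differ} equal $v_p(y-i)$ for every $i$, a contradiction.
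\end{proof}

Next we build points that differ from one another only at the position $0$ of the interval $[-2r,2r]$. Let $a\in H$, and let $d\in\N$ be a divisor of $L$ with $\gcd(d,M)=\gcd(\dv a,M)$. Define $h=h(a,d)$ by
\[
h_p=\begin{cases}
a_p&\text{if $p$ is not free or }v_p(a)<m_p,\\
p^{v_p(d)}&\text{if $p$ is free, }v_p(a)\ge m_p\text{ and }p\mid d,\\
2r+1&\text{if $p$ is free, }v_p(a)\ge m_p\text{ and }p\nmid d.
\end{cases}
\]
The last case occurs only for $p>R$. We have $\dv h=d$ and $h\equiv a\pmod M$. Moreover,
\begin{equation}\label{eq:indep}
\text{for }0<|n|\le2r\text{ and all }p,\text{ the valuation }v_p(h(a,d)+n)\text{ does not depend on }d.
\end{equation}
This is clear in the first case of the definition. In the other two cases the valuation is $0$ if $p>R$. If $p\le R$, it is $v_p(n)$, because then $p^R\mid d$.

For a fixed $a$ write $\tau(d)=\varphi(h(a,d)+y)[-r,r]$.

\begin{lemma}\label{lem:flip}
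\begin{enumerate}
\item[(a)] $\tau(d)=\tau(d')$ if and only if $\eta[d]=\eta[d']$.
\item[(b)] If $\tau(d)$ and $\tau(d')$ differ at a position $n$, then $n=-i_p$ for a free prime $p$ with $v_p(d)\ne v_p(d')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:indep}, the sequences $\varphi(h(a,d))$ and $\varphi(h(a,d'))$ agree on $[-2r,2r]\setminus\{0\}$. At $0$ they take the values $\eta[d]$ and $\eta[d']$. Now use that $F$ and $F^{-1}$ have radius $r$.

(b) The points $h(a,d)$ and $h(a,d')$ differ only at primes with $v_p(d)\ne v_p(d')$, and these primes are free. At such a prime, $v_p(h(a,d)+y+n)=v_p(h(a,d)+i_p+n)$. By \eqref{eq:indep}, this does not depend on $d$ unless $i_p+n=0$.
\end{proof}

We construct the labelling in three steps.

\smallskip
1) \emph{Definition of $i$.} Let $b\in\B\setminus S$ and $p,q\in P(b)$, and take $a=b$. By Lemma~\ref{lem:flip}(a), $\tau(b/p)=\tau(b/q)\ne\tau(b)$. By part (b), the first block differs from $\tau(b)$ only at $-i_p$, and the second one only at $-i_q$. Hence $i_p=i_q$. We define $i(b)$ to be this common value.

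\smallskip
2) \emph{Condition (L1).} Let $b,b'\in\B\setminus S$ and $\lcm(b,b')\notin\cM_S$. Put $g=\gcd(\lcm(b,b'),M)$. An element of $\B$ dividing $g$ would belong to $S$, so $g\in\cF_\B$. Take $a=g$. Then
\[
\tau(\lcm(g,b))=\tau(\lcm(g,b'))\ne\tau(g).
\]
The valuations of $\lcm(g,b)$ and $g$ differ only at the primes in $P(b)$. So the first block differs from $\tau(g)$ only at $-i(b)$. Likewise the second one differs from it only at $-i(b')$. Hence $i(b)=i(b')$.

\smallskip
3) \emph{Condition (L2).} Fix a value $j$ of $i$, put $t=y-j$, and consider the open set
\begin{equation}\label{eq:Ej}
E_j=\bigcup_{b\in\B\setminus S,\ i(b)=j}bH\setminus U_S.
\end{equation}
Note that $t_p=0$ whenever $i(b)=j$ and $p\in P(b)$. We claim that $E_j+t\subset E_j$.

Let $a\in bH\setminus U_S$ with $i(b)=j$. Put $g=\gcd(\dv a,M)\in\cF_\B$ and $d=\lcm(g,b)$, and let $h=h(a,d)$ and $h'=h(a,g)$. By Lemma~\ref{lem:flip}, the blocks $\tau(d)$ and $\tau(g)$ differ at $-j$. That is, exactly one of the points $h+t$ and $h'+t$ lies in $W$. They differ only at the primes $p\in P(b)$, where
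\[
v_p(h+t)=v_p(b)>m_p=v_p(h'+t).
\]
Therefore $h'+t\in W$, and $h+t\in b'H$ for some $b'\in\B$. As $a+t\equiv h'+t\pmod M$, we get $a+t\notin U_S$. As $h'+t\notin b'H$, some $p\in P(b)$ satisfies $v_p(b')>m_p$. So $b'\notin S$ and $i(b')=i_p=j$.

It remains to check that $a+t\in b'H$. For $q\notin P(b')$, the inequality $v_q(b')\le v_q(a+t)$ follows from $a+t\equiv h+t\pmod M$. For $q\in P(b')$ we have $t_q=0$, hence
\[
v_q(b')\le v_q(h)=v_q(d)\le v_q(a)=v_q(a+t).
\]
The claim follows.

Now let $i(b)=j$, so that $b\in E_j$. If $v_p(t)<v_p(b)$ for some $p$, then by Lemma~\ref{lem:inv} the set $E_j$ contains a point $h$ with $\dv h=b/p$. This is impossible, as $E_j\cap W=\emptyset$. Thus $t\in bH$, and the set $bH\setminus U_S=bH\cap E_j$ is invariant under $t$. By Lemma~\ref{lem:lambda}, this is (L2).\qed

\subsection{Proof of (c)$\Rightarrow$(a) in Theorem~\ref{thm:main}}

The code we want to write needs to know the phase modulo $\lcm(S)$. In general this phase cannot be read from a point of $X_\eta$. We show which phases can be read, and then that they suffice. Let $\B^*$ be the set of elements of $\D$ that are minimal with respect to divisibility, and put $L^*=\lcm(\B^*)$.

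\begin{lemma}\label{lem:phase}
If $\Gamma_h\cap\Gamma_{h'}\ne\emptyset$, then $h'-h\in L^*H$.
\end{lemma}

\begin{proof}
Put $t=h'-h$. By \eqref{eq:lsc} and \eqref{eq:usc}, $h+n\in V$ implies $h+n+t\in W$. Since $h+\Z$ is dense, $V+t\subset W$. As $V+t$ is open, $V+t\subset V$. By Lemma~\ref{lem:inv}, the set $H\setminus V$ is invariant under $tH$.

Let $d\in\B^*$ and $p\mid d$. By Lemma~\ref{lem:holes}, $d\notin V$, while every $g$ with $\dv g=d/p$ lies in $V$. So Lemma~\ref{lem:inv} gives $v_p(t)\ge v_p(d)$.
\end{proof}

\begin{lemma}\label{lem:reduce}
If $y$ has an $S$-labelling, then it has an $S^*$-labelling, where $S^*=\{c\in S:c\mid L^*\}$.
\end{lemma}

\begin{proof}
Let $i$ be an $S$-labelling and $M=\lcm(S)$. To each $b\in\B\setminus S^*$ we assign $\tilde b\in\B\setminus S$ such that
\begin{equation}\label{eq:proxy}
\gcd(\tilde b,M)\ \big|\ \gcd(b,L^*).
\end{equation}
If $b\mid L^*$, we take $\tilde b=b$. Otherwise $b$ has a proper divisor $d\in\B^*$, and $d\notin\B$. We then take $\tilde b=dc\in\B$ with $c>1$ coprime to $M$. Put $i^*(b)=i(\tilde b)$.

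We shall use the following observation, for $u,w\in\N$:
\begin{equation}\label{eq:obs}
u\notin\cM_{S^*}\ \text{ and }\ \gcd(w,M)\mid\gcd(u,L^*)\ \Longrightarrow\ w\notin\cM_S.
\end{equation}
Indeed, an element of $S$ dividing $w$ would divide $u$ and belong to $S^*$. Taking $u=\lcm(b,b')$ and $w=\lcm(\tilde b,\tilde b')$, we obtain (L1) for $i^*$.

To prove (L2), fix $b\in\B\setminus S^*$ and put $t=y-i^*(b)\in\lambda_S(\tilde b)H$. We first show that $t\in bH$. By \eqref{eq:proxy}, every element of $S$ dividing $\lcm(b,\tilde b)$ divides $b$, hence equals $b$. If $b\notin S$, then (L1) gives $i^*(b)=i(b)$, so $t\in bH$. If $b\in S$, then $\lcm(\tilde b,b)$ is minimal in $\{\lcm(\tilde b,c):c\in S\}$. So $b\mid\lambda_S(\tilde b)$, and again $t\in bH$.

Now let $m=\lcm(b,c)$, with $c\in S^*$, be minimal in $\{\lcm(b,c'):c'\in S^*\}$. Suppose that $v_p(t)<v_p(m)$ for some $p$. Then $v_p(b)<v_p(m)=v_p(c)$. The number $u=m/p$ is a multiple of $b$, and $u\notin\cM_{S^*}$ by minimality. By \eqref{eq:proxy} and \eqref{eq:obs},
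\[
w:=\lcm(\tilde b,\gcd(u,L^*))\in\tilde bH\setminus U_S.
\]
This set is invariant under $t$. Moreover, $c/p$ divides $w$ and $v_p(t)\le v_p(c/p)$. By Lemma~\ref{lem:inv}, the set meets $cH$, which is absurd. So $t\in mH$, and Lemma~\ref{lem:lambda} gives (L2).
\end{proof}

Let $i$ be an $S$-labelling of $y$. By Lemma~\ref{lem:reduce} we may assume that $M=\lcm(S)$ divides $L^*$. By Lemma~\ref{lem:phase}, the formula $\pi(x)=h+MH$ for $x\in\Gamma_h$ defines a map $\pi\colon X_\eta\to H/MH$. It has a closed graph, so it is continuous. It satisfies $\pi(\sigma x)=\pi(x)+1$.

For each of the finitely many values $j$ of $i$, define $E_j$ by \eqref{eq:Ej} and put
\[
C_j=E_j+MH=\bigcup_{i(b)=j}\gcd(b,M)H\setminus U_S.
\]
The sets $U_S$ and $C_j$ are unions of cosets of $MH$, and they are pairwise disjoint. Indeed, suppose that a point outside $U_S$ is divisible by $\gcd(b,M)$ and by $\gcd(b',M)$. Then $\lcm(b,b')\notin\cM_S$, so $i(b)=i(b')$. Define
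\begin{equation}\label{eq:code}
Fx[n]=\begin{cases}
0&\text{if }\pi(x)+y+n\subset U_S,\\
x[n+j]&\text{if }\pi(x)+y+n\subset C_j,\\
1&\text{otherwise.}
\end{cases}
\end{equation}
The map $F\colon X_\eta\to\{0,1\}^\Z$ is continuous and commutes with $\sigma$.

We have $H\setminus W=U_S\cup\bigcup_jE_j$, so $C_j\setminus W=E_j$. By (L2) and Lemma~\ref{lem:lambda}, the sets $E_j$ and $C_j$ are invariant under $y-j$. Hence, if $h+y+n\in C_j$, then $h+y+n\in W$ if and only if $h+n+j\in W$. It follows that $F\varphi(h)=\varphi(h+y)$ for all $h\in H$. In particular $FX_\eta\subset X_\eta$.

The function $-i$ is an $S$-labelling of $-y$. The corresponding map is inverse to $F$ on the dense set $\varphi(H)$, hence everywhere. So $F\in Aut(X_\eta)$, and $y_F=y$ by Lemma~\ref{lem:fibre}. The proof of Theorem~\ref{thm:main} is complete.\qed

\begin{remark}
Since $F\mapsto y_F$ is injective, \emph{every} automorphism of $X_\eta$ has the form \eqref{eq:code}. By condition (b), every automorphism preserves the Mirsky measure, which is the image of the Haar measure of $H$ under $\varphi$.
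\end{remark}

\section{On the structure of the automorphism group}\label{sec:structure}

We still assume that $\B$ is infinite and taut. Put $A=\{y_F:F\in Aut(X_\eta)\}$. This countable subgroup of $H$ is isomorphic to $Aut(X_\eta)$.

\subsection{Proof of Theorem~\ref{thm:structure}}

\begin{lemma}\label{lem:enlarge}
If $S\subset S'\subset\B$ are finite, then an $S$-labelling of $y$ restricts to an $S'$-labelling of $y$.
\end{lemma}

\begin{proof}
Condition (L1) is inherited. For $b\in\B\setminus S'$, the set $bH\setminus U_{S'}$ is obtained from $bH\setminus U_S$ by removing the sets $cH\setminus U_S$ with $c\in S'\setminus S$. If such a set meets $bH$, then $i(c)=i(b)$, so it is invariant under $y-i(b)$. Lemma~\ref{lem:lambda} now gives (L2).
\end{proof}

The detachable sets form an algebra of subsets of $\B$ containing the finite sets. Let $\cL$ be the group of bounded functions $\B\to\Z$ with detachable level sets, modulo the finitely supported functions. It is torsion-free and is generated by indicator functions.

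Let $i$ be an $S$-labelling of $y\in A$, extended by $0$ on $S$. If $b,b'\in\B\setminus S$ have different labels, then $\lcm(b,b')\in\cM_S$, and $\gcd(b,b')$ divides $i(b)-i(b')$. So the level sets of $i$ are detachable. Since $i$ is bounded and $y\equiv i(b)\pmod b$, the class $\iota(y)\in\cL$ of $i$ depends only on $y$. For the same reason, $\iota\colon A\to\cL$ is a homomorphism.

\begin{lemma}\label{lem:image}
The group $\iota(A)$ is free abelian of rank $\kappa(\B)$.
\end{lemma}

\begin{proof}
Let $\C$ be detachable, with $S$ and $K$ as in the definition. Let $\Lambda'$ be the least common multiple of the numbers $\lambda_S(b)$ with $b\in\C\setminus S$. Let $\Lambda''$ be that of the numbers $\lambda_S(b)$ with $b\in\B\setminus(\C\cup S)$. As $\lambda_S(b)$ divides $b\lcm(S)$, the number $N=\gcd(\Lambda',\Lambda'')$ divides $K!\,\lcm(S)$, so it is finite.

Put $y_p=N$ if $v_p(\Lambda')>v_p(\Lambda'')$, and $y_p=0$ otherwise. Then $y-N\in\Lambda'H$ and $y\in\Lambda''H$. So $N\cdot\mathbf 1_\C$ is an $S$-labelling of $y$, and $y\in A$ by Theorem~\ref{thm:main}. It follows that $\cL/\iota(A)$ is a torsion group. As $A$ is countable and $\cL$ is torsion-free, $\cL$ is countable.

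Consequently $\cL$ is the increasing union of groups $\cL_k$ of the following kind. The group $\cL_k$ consists of the functions constant on the parts of a finite partition of $\B$ into infinite detachable sets, and each partition refines the previous one up to finite sets. Each $\cL_k$ is free of rank equal to the number of parts, and it is a direct summand of $\cL_{k+1}$. Thus $\cL$ is free of rank $\kappa(\B)$. Its subgroup $\iota(A)$ is free, and it has the same rank because the quotient is torsion.
\end{proof}

By Lemma~\ref{lem:enlarge}, $y\in\ker\iota$ if and only if the zero function is an $S$-labelling of $y$ for some $S$. Hence
\[
\ker\iota=\bigcup_S\Lambda_SH,
\]
and the groups $\Lambda_SH$ increase with $S$. Since $L$ divides $\lcm(S)\Lambda_S$, each $\Lambda_SH$ is finite. Its $p$-component is cyclic of order $p^{e_p-v_p(\Lambda_S)}$ if $e_p<\infty$, and it is trivial if $e_p=\infty$. So $\ker\iota\cong\bigoplus_p\Z/p^{a_p(\B)}\Z$. As $\iota(A)$ is free, $A\cong\iota(A)\oplus\ker\iota$. This proves Theorem~\ref{thm:structure}.\qed

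\subsection{When $X_\eta$ has only trivial automorphisms}

\begin{corollary}\label{cor:trivial}
Let $\B$ be infinite and taut. The group $Aut(X_\eta)$ is trivial if and only if $\kappa(\B)=1$ and $\Lambda_S=L$ for every finite $S\subset\B$. In all cases, $\sigma$ is not a proper power in $Aut(X_\eta)$.
\end{corollary}

\begin{proof}
The element $\iota(y_\sigma)$ is the constant function $1$. It is not a proper multiple in $\cL$, and it generates $\cL$ when $\kappa(\B)=1$. Moreover, $\ker\iota=0$ exactly when $\Lambda_S=L$ for all $S$.
\end{proof}

The first case of the next corollary is the result of \cite{KeMEGF,KLRS}. The second one contains that of \cite{Dy}. It also applies to the taut sets that are spiky in the sense of \cite{DHK}.

\begin{corollary}
Let $\B$ be infinite and taut. Assume that $\B$ has an infinite pairwise coprime subset, or that no element of $\B$ divides the least common multiple of two other elements. Then $Aut(X_\eta)$ is trivial.
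\end{corollary}

\begin{proof}
Let $i$ be an $S$-labelling of $y$. Choose $c\in\B\setminus S$, coprime to $\lcm(S)$ in the first case and arbitrary in the second. Then $\lcm(b,c)\notin\cM_S$ for all $b\in\B\setminus S$, so $i$ is a constant $j$. All the numbers $\lcm(c,s)$, $s\in S$, are minimal, so $\lcm(S)$ divides $\lambda_S(c)$. Thus $y\equiv j$ modulo every element of $\B$, that is, $y=y_{\sigma^j}$.
\end{proof}

\begin{example}\label{ex:rank2}
Let $p$ run over the primes greater than $3$, and put
\[
\B=\{6\}\cup\C_1\cup\C_2,\qquad\C_1=\{2p^2:p\equiv1\bmod4\},\qquad\C_2=\{3p^2:p\equiv3\bmod4\}.
\]
Both $\C_1$ and $\C_2$ are detachable, with $S=\{6\}$. The least common multiple of two elements of the same $\C_k$ has no further divisor in $\B$, so $\kappa(\B)=2$. For $b\in\C_k\setminus S$, the number $\lambda_S(b)$ is divisible by every element of $S\cap(\C_k\cup\{6\})$. So $\Lambda_S=L$ for all $S$, and $Aut(X_\eta)\cong\Z^2$. An automorphism of infinite order modulo $\sigma$ is determined by $F\eta[n]=\eta[n+6]$ for even $n$ and $F\eta[n]=\eta[n]$ for odd $n$.
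\end{example}

\begin{example}
Let $c_k>1$ be odd and pairwise coprime, and let $N\in\N\cup\{\infty\}$. Consider the sets
\[
\B=\{2^kc_k:k\in\N\}\cup\{2^{k-1}c_k^2:k<N\}
\]
from \cite{DKK}. Each power of $2$ divides all but finitely many elements of $\B$, so $\kappa(\B)=1$. For fixed $k$ and all large $b\in\B$ we have $\lcm(b,2^kc_k)=bc_k$ and $\lcm(b,2^{k-1}c_k^2)=bc_k^2$. By Lemma~\ref{lem:lambda}, $\min_Sv_p(\Lambda_S)=v_p(c_k)$ for $p\mid c_k$. Hence $Aut(X_\eta)\cong\Z\oplus\bigoplus_{k<N}\Z/c_k\Z$.
\end{example}

\section{Automorphism groups of $\B$-free Toeplitz subshifts}\label{sec:real}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Let $J=\{1,\dots,\kappa\}$ if $\kappa$ is finite, and $J=\N$ otherwise. Enumerate all primes, without repetition, as $p_{j,k}$ with $j\in J$ and $k\in\N$. Put
\[
u_{j,k}=(p_{1,1}\,p_{2,1}\cdots p_{j-1,1})\cdot(p_{j,1}\,p_{j,2}\cdots p_{j,k}).
\]
For $p=p_{j,k}$ define
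\[
b_p=p\,u_{j,k+2}\qquad\text{and, only if }\alpha_p>0,\qquad c_p=p^{1+\alpha_p}u_{j,k+1}.
\]
Let $\C_j$ be the set of all $b_p$ and $c_p$ with $p=p_{j,k}$, $k\in\N$. For $j$ with $j+1\in J$ put $z_j=p_{j+1,1}u_{j,2}$. Let $\B$ consist of all $z_j$ and of the elements of all $\C_j$.

\smallskip
1) \emph{$\B$ is primitive and taut.} The only elements divisible by $p^2$ are $b_p$ and $c_p$, and neither divides the other. The only element divisible by $p_{j,2}p_{j+1,1}$ is $z_j$. So $\B$ is primitive. Since $z_j\ge2^j$, and $b_p,c_p\ge2^{j+k}$ for $p=p_{j,k}$, we have $\sum_{b\in\B}1/b<\infty$.

\smallskip
2) \emph{$\eta$ is Toeplitz.} Consider an infinite subset of $\B$. If it has infinitely many elements in one $\C_j$, then each $p_{j,k}$ divides infinitely many of them. Otherwise $J=\N$, and each $p_{j,1}$ divides infinitely many of them. In both cases the subset cannot consist of numbers $dc$ with $d$ fixed and the least prime factor of $c$ tending to infinity. Hence $\D=\B$.

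By Lemma~\ref{lem:holes}, $\cF_\B\subset V$. So every integer has a neighbourhood in $H$ on which $\mathbf 1_W$ is constant. That is, $\eta$ is constant on an arithmetic progression through each position.

\smallskip
3) \emph{$\kappa(\B)=\kappa$.} If $j<j'$, $b\in\C_j$ and $b'\in\C_{j'}\cup\{z_{j'}\}$, then $z_j$ divides $\lcm(b,b')$. It follows that
\begin{equation}\label{eq:sep}
b\in\C_j,\ b'\in\B\setminus\C_j\ \Longrightarrow\ z_l\mid\lcm(b,b')\ \text{ for some }l\le j.
\end{equation}
For such a pair, $\gcd(b,b')$ divides $u_{j,2}$. So each $\C_j$ is infinite and detachable, which settles the case $\kappa=\aleph_0$.

If $\kappa$ is finite, the sets $\C_j$ cover all but finitely many elements of $\B$. Each $u_{j,k}$ divides all but finitely many elements of $\C_j$. So a detachable set and its complement cannot both have infinite intersection with $\C_j$. Hence $\kappa(\B)=\kappa$.

\smallskip
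4) \emph{$a_p(\B)=\alpha_p$.} Let $p=p_{j,k}$. Then $e_p=2+\alpha_p$, so we must show that $\min_Sv_p(\Lambda_S)=2$.

Let $S\subset\B$ be finite. If $b_p\notin S$, then $p^2\mid\Lambda_S$. If $b_p\in S$, take a large $b\in\C_j\setminus S$. Then $\lcm(b,b_p)=pb$, and this number is minimal in $\{\lcm(b,c):c\in S\}$. Again $p^2\mid\Lambda_S$.

For the opposite inequality we may assume that $\alpha_p>0$. Let $S$ consist of $b_p$, $c_p$, all $z_l$ with $l\le j$, and the finitely many elements of $\C_j$ not divisible by $u_{j,k+2}$. Let $b\in\B\setminus S$, so that $v_p(b)\le1$. Among the numbers $\lcm(b,c)$, $c\in S$, only $\lcm(b,c_p)$ is divisible by $p^3$. It is a multiple of $\lcm(b,b_p)$ if $b\in\C_j$. By \eqref{eq:sep}, it is a multiple of some $\lcm(b,z_l)$ with $z_l\in S$ if $b\notin\C_j$. So it is not minimal, and $v_p(\lambda_S(b))\le2$ by Lemma~\ref{lem:lambda}.
\end{proof}

\end{document}
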